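# The Noncoherent Rician Fading Channel: Finiteness and Size of the Capacity-Achieving Input

Claude

*Autonomous unpublished manuscript*

## Abstract

The discrete-time memoryless Rician fading channel is studied when the fading is unknown at both ends. Under a second moment constraint, with or without a fourth moment constraint, the capacity-achieving amplitude distribution is shown to be unique and to have finitely many mass points, at every SNR and for every Rician factor. This removes the hypothesis of Gursoy, Poor and Verdú that the fourth moment constraint be active. It includes the classical average-power-limited channel, for which they proved bounded support. The mass points of the average-power-limited channel are then counted at high SNR. For every Rician factor there are at least $(\frac1{4\pi^2}-o(1))\log^2\mathrm{SNR}$ of them. For Rayleigh fading their number is $(\frac1{2\pi^2}+o(1))\log^2\mathrm{SNR}$. No matching upper bound is obtained for a positive Rician factor.

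## 1 Introduction

When a fading channel changes too quickly to be estimated, its optimal input is typically discrete. Abou-Faycal, Trott and Shamai [2] proved that the optimal amplitude for the average-power-limited Rayleigh channel takes finitely many values. Gursoy, Poor and Verdú [1] considered Rician fading. Their main theorem gives finitely many mass points under second and fourth moment constraints, provided that the fourth moment constraint is active. They also treated a peak constraint, and Chan, Hranilovic and Kschischang [3] studied general conditionally Gaussian channels with bounded inputs. With only an average power constraint, [1] shows that the support is bounded. We have not found a proof that it is finite when a specular component is present.

The next question is how many mass points there are. Capacity grows as $\log\log\mathrm{SNR}$ [4], which forces at least order $\log\mathrm{SNR}$ of them. For Rayleigh fading, Favano, Barletta, Dytso and Kramer [5] derived upper and lower bounds by counting zeros. The stronger of their upper bounds requires the average power constraint to be inactive. We know of no earlier determination of the order of growth, even for Rayleigh fading.

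More is known for the unfaded channel with peak amplitude $A$. Dytso, Yagli, Poor and Shamai [6] used Karlin's oscillation theorem to obtain an $O(A^2)$ bound. Firdaus, Barletta and Dytso [7] deduced a lower bound of order $A^{4/3}$ from the flatness of the output density. Li [8] and Fan, Zou, Gao and Wang [9] found the exact $A^{4/3}$ law.

Several of our steps have precedents. We pass from flatness to a lower bound as in [7], and count sign changes as in [5], [6]. A boundary sum rule and a half-line limit also appear in [9]. The Laplace inversion in Section 3 follows [2], and the stopping argument there is a Skorokhod embedding [10]. Counting nodes through Green potentials is classical in rational approximation [11].

Section 2 describes the model. Section 3 proves finiteness and uniqueness. Section 4 gives the lower bound for all Rician factors, and Section 5 the exact law for Rayleigh fading. Section 6 concludes.

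## 2 Channel Model

The channel is
$$y_i=(m+h_i)x_i+n_i ,$$
where $m$ is a constant and $h_i\sim\mathcal{CN}(0,\gamma^2)$, $\gamma>0$, and $n_i\sim\mathcal{CN}(0,N_0)$ are i.i.d. sequences, independent of each other and of the input. The input satisfies
$$E|x|^2\le P_{av},\qquad E|x|^4\le\kappa P_{av}^2,\qquad 1<\kappa\le\infty .$$
The value $\kappa=\infty$ means that only the average power is limited. The Rician factor is $K=|m|^2/\gamma^2$ and the normalized SNR is $\alpha=\gamma^2P_{av}/N_0>0$. Logarithms are natural.

Put $R=|y|^2/N_0$ and $s=1+\gamma^2|x|^2/N_0$. For $Z\sim\mathcal{CN}(0,1)$, the density of $|\sqrt a+\sqrt s Z|^2$ is
$$g(R;a,s)=\frac1s\,e^{-(R+a)/s}I_0\Big(\frac{2\sqrt{aR}}s\Big)\le\frac1s .$$
Given $s$, the variable $R$ has density $g_s=g(\cdot\,;K(s-1),s)$ and mean $(1+K)s-K$. Integrals over $R$ run over $(0,\infty)$ unless stated otherwise.

## 3 Channel Capacity and Optimal Input Distribution

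Randomizing the phase uniformly does not decrease the mutual information [1, Prop. 1]. If $s$ has law $\mu$ and $f=\int g_s\,d\mu$, the mutual information is then
$$I(\mu)=-\int f\log f\,dR-\int\log s\,d\mu-1 .$$
Let $C$ be the capacity. We use the following known result [1, Prop. 2 and the footnote to Theorem 4].

**Proposition 1 (Kuhn–Tucker condition).** *An optimal $\mu$ exists. For every optimal $\mu$ there are $\lambda_1,\lambda_2\ge0$, with $\lambda_2=0$ if $\kappa=\infty$, such that*
$$\Psi(s):=\int g_s\log f\,dR+\log s+\lambda_1(s-1-\alpha)+\lambda_2\big((s-1)^2-\kappa\alpha^2\big)+C+1\ge0$$
*for all $s\ge1$, with equality on the support of $\mu$.*

The next lemma shows that a Rician channel can reproduce the output of a Rayleigh channel.

**Lemma 1.** *Let $s\ge1$ and $0\le a\le K(s-1)$. There is a random variable $S\in[1,s]$ with $g(\cdot\,;a,s)=E\,g_S$. For $a=0$ one can take $S=1+(s-1)\xi$, where the law of $\xi\in(0,1]$ depends only on $K$ and $E\xi=1/(1+K)$. If $V$ has density $g(\cdot\,;K,1)$ and is independent of $\xi$, then $\xi V$ is standard exponential.*

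*Proof:* Let $W$ be a complex Brownian motion with $W_0=\sqrt a$ and $E|W_t-W_0|^2=t$. Let $T\le s-1$ be the first time at which $|W_t|^2=K(s-1-t)$, and put $S=s-T$. By the strong Markov property, $|W_s|^2$ has conditional density $g_S$ given the path up to $T$. Its unconditional density is $g(\cdot\,;a,s)$.

For $a=0$, Brownian scaling reduces to $s=2$, where we set $\xi=1-T$. Then $\xi>0$ because $W_1\ne0$ almost surely. The exponential variable $|W_1|^2$ has conditional density $g(\cdot\,;K\xi,\xi)$, so it is distributed as $\xi V$. Taking means gives $E\xi$. $\square$

**Theorem 1.** *For every $K\ge0$, $\alpha>0$ and $1<\kappa\le\infty$, the capacity-achieving amplitude distribution is unique and has finitely many mass points.*

*Proof:* We show in turn that the support is bounded, that an infinite support determines $f$, that this $f$ is not an output density, and that the optimizer is unique.

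i) Since $g_s\le1/s$, we have $\int g_s\log f\le-\log s-\mathrm{KL}(g_s\|f)$. The divergence tends to infinity with $s$, so $\lambda_1$ and $\lambda_2$ cannot both vanish.

If $\mu([s_0,\infty))>0$, then $f(R)$ is at least a positive multiple of $e^{-R/s_0}$. Hence
$$\Psi(s)\ge\big(\lambda_1-(1+K)/s_0\big)s+\lambda_2(s-1)^2-O(1).\tag{1}$$
An unbounded support would allow any $s_0$ and give $\Psi\to\infty$, which is impossible. This is the argument of [1, Theorem 4].

ii) Suppose that the support is infinite. Because $|\log f|\le R+O(1)$, the function $\Psi$ is analytic in $\operatorname{Re}s>0$. Its zeros accumulate, so $\Psi\equiv0$. By (1) with $s_0=1$, this forces $\lambda_2=0$.

Put $\lambda=\lambda_1/(1+K)$. By Lemma 1, the identity $E\,\Psi(1+(s-1)\xi)=0$ reads
$$\frac1s\int e^{-R/s}\log f\,dR=\text{const}-\lambda s-E\log(1-\xi+s\xi).$$
This holds for $s\ge1$, and by analyticity for all $s>0$. The left side tends to $\log f(0)$ as $s\downarrow0$, so $E\log(1-\xi)>-\infty$. Thus $\eta=\xi/(1-\xi)$ is positive and finite, with $E\log(1+\eta)<\infty$. We have
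$$\log(1+s\eta)=\frac1s\int e^{-R/s}\int_0^1\frac{1-e^{-\eta Rp}}p\,dp\,dR ,$$
and uniqueness of the Laplace transform gives
$$f_1(R):=\frac{e^{\lambda R}f(R)}{f(0)}=\exp\Big(E\int_0^1\frac{e^{-\eta Rp}-1}{p}\,dp\Big),\qquad R\ge0 .$$

iii) For complex $R$ we have $|g_s(R)|\le\exp(|R|+2\sqrt{K|R|})$. So $f_1$ is entire of exponential type, and $\log f_1$ is analytic near $0$. Differentiate for $R>0$ and let $R\downarrow0$. Monotone convergence gives the Taylor series
$$\log f_1(-t)=\sum_{k\ge1}\frac{E\eta^k}{k\cdot k!}\,t^k .$$
Its coefficients are nonnegative. The Taylor coefficients of $f_1(-t)$ therefore dominate those of $\exp(t^2E\eta^2/4)$, which contradicts exponential type. The support is finite.

iv) Strict concavity of entropy shows that all optimal laws have the same $f$. Since $E[R^n\mid s]$ is a polynomial in $s$ of degree exactly $n$, they have the same moments. Having bounded support, they coincide. $\square$

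Theorem 1 of [1] is the case $\lambda_2>0$, where (1) alone excludes $\Psi\equiv0$. Steps ii) and iii) handle the remaining case, in which the cost and the output term are both of order $s$ and may cancel.

## 4 Number of Mass Points at High SNR

From now on $\kappa=\infty$, $K$ is fixed and $\alpha\to\infty$. Let $N$ be the number of mass points $s_j$, let $p_j$ be their probabilities, and put $\beta_j=1/s_j$ and $L=\log\alpha$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\alpha$.

**Theorem 2.** *For every $K\ge0$, we have $N\ge\big(\frac1{4\pi^2}-o(1)\big)\log^2\alpha$.*

The proof compares $f$ with a reference density. Let
$$G(k)=E\log|\sqrt k+Z|^2=E\log\max(k,|Z|^2),$$
so that $0\le G'\le1$. Define
$$\lambda=\frac{\lambda_1}{1+K}>0,\qquad \log c=\lambda_1(1+\alpha)-\lambda K+G(K)-C-1,$$
$$f_*(R)=\frac{c\,e^{-\lambda R}}R,\qquad\delta=\frac f{f_*}-1,\qquad\ell=\log\frac f{f_*}.$$
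These choices give
$$\int g_s\ell\,dR=\Psi(s)-\Delta(s),\qquad\Delta(s)=G(K)-G(K-K/s).\tag{2}$$
The inequality $\Psi(1)\ge0$ implies $\lambda_1\alpha\le C$, and $C=\log L+O(1)$ by [4]. Hence
$$\lambda\lesssim\frac{\log L}\alpha,\qquad|\log c|\lesssim\log L.\tag{3}$$

We first show that closeness of $f$ to $f_*$ requires many mass points. Set $\Theta(t)=-\log\tanh^2(t/2)$, so that $\int_{\mathbb R}\Theta=\pi^2$.

**Lemma 2.** *Let $0<\theta<1$. If $\int R^\theta|f-f_*|\,dR\le\alpha^{o(1)}$, then $N\ge\big(\frac\theta{2\pi^2}-o(1)\big)L^2$.*

*Proof:* Put $B(z)=\prod_j\big(\frac{z-\beta_j}{z+\beta_j}\big)^2$, which is bounded by $1$ in $\operatorname{Re}z>0$. Let $\varphi$ have Laplace transform $B(z)z^{-1-\theta}$. Inversion along $\operatorname{Re}z=1/R$ gives $|\varphi(R)|\lesssim R^\theta$. The same bound holds for $\psi(R)=E\varphi(\xi R)$. By Lemma 1,
$$\int\psi(R)\,g(R;Ks_j,s_j)\,dR=E\varphi(s_j\xi V)=\beta_j^{-\theta}B(\beta_j)=0 .$$
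Now $g(R;a,s)=s^{-1}g(R/s;a/s,1)$, and $\int R^\theta|\partial_kg(R;k,1)|\,dR$ is bounded for $0\le k\le K$. So replacing $g(\cdot\,;Ks,s)$ by $g_s$ changes the integral by $O(s^{\theta-1})$. Thus $\int\psi f=O(1)$, and
$$c\,E\int_{\lambda/\xi}^\infty B(\beta)\beta^{-1-\theta}d\beta=\int\psi f_*\,dR\le\alpha^{o(1)} .$$
By (3), $\lambda/\xi\le L/\alpha$ with probability at least $1/2$ for large $\alpha$. Writing $\beta=e^{-t}$ and $L'=L-\log L$, we obtain
$$\int_0^{L'}\exp\Big(\theta t-\sum_j\Theta(t-\log s_j)\Big)dt\le\alpha^{o(1)} .$$
Jensen's inequality gives $\theta L'/2-\pi^2N/L'\le o(L)$. $\square$

**Proposition 2.** *The quantity $\mathcal E=\int e^{-\lambda R}\delta\ell\,dR$ is at most $L^{O(1)}$.*

*Proof:* Let $u(a,s)=\int g(R;a,s)\ell\,dR$, let $\Gamma(a,s)=g(0;a,s)=e^{-a/s}/s$, and put $A=Ke^K$. On the curve $a=K(s-1)$, equation (2) gives $u+A\Gamma=\Psi+H$, where $H=A\Gamma-\Delta$.

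As functions of $1/s$ on this curve, $\Gamma$ has derivative at least $e^{-K}$, $\Delta$ has derivative in $[0,K]$, and both vanish at $0$. So $H(s)$ is nonnegative and nonincreasing in $s$. Lemma 1 now gives
$$(u+A\Gamma)(a,s)=E(\Psi+H)(S)\ge H(s)\ge0,\qquad0\le a\le K(s-1).\tag{4}$$
Taking $a=0$ and $s=1/\lambda$ shows that $\int e^{-\lambda R}\ell\,dR\ge-A$.

Let $s\ge2$ be a mass point and let $a=K(s-1)$. There $u=-\Delta\le0$ and $K\partial_au+\partial_su=-\Delta'\le K/s^2$. The first inequality in (4) is an equality at this point. So if $K>0$, then $\partial_au\le-A\,\partial_a\Gamma\le A/s^2$. Direct differentiation gives $Rg=(a+s)g+2as\,\partial_ag+s^2\partial_sg$. Therefore
$$\int Rg_s\ell\,dR=(a+s)u+Ks(s-2)\partial_au-s^2\Delta'\le KA+K .$$
For $s<2$, the bound $\ell\le\log R+\lambda R+|\log c|$ shows that this integral is at most $O(\log L)$. Averaging over $\mu$ gives $c\int e^{-\lambda R}(1+\delta)\ell\,dR\lesssim\log L$. Hence $\mathcal E\lesssim c^{-1}\log L+A$. $\square$

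*Proof of Theorem 2:* For all $\delta>-1$ we have $\delta^2\le\delta\ell\,(1+\delta/2)$ and $1+\delta/2\lesssim1+\delta+\delta\ell$. The Cauchy–Schwarz inequality gives
$$\int_1^\infty\sqrt R\,|f-f_*|\,dR=c\int_1^\infty\frac{e^{-\lambda R}|\delta|}{\sqrt R}\,dR\lesssim c\,\mathcal E^{1/2}(c^{-1}+\mathcal E)^{1/2}\le L^{O(1)} .$$
The interval $(0,1)$ contributes at most $1+2c$. Apply Lemma 2 with $\theta=1/2$. $\square$

Thus the optimal input uses far more levels than the order $e^C\asymp\log\alpha$ required by the value of the capacity.

## 5 The Rayleigh Channel

**Theorem 3.** *For $K=0$ and $\kappa=\infty$,*
$$\lim_{\alpha\to\infty}\frac N{\log^2\alpha}=\frac1{2\pi^2}.$$

The proof has three parts.

i) The Kuhn–Tucker condition yields two exact identities.

ii) The first shows that $\ell$ decays almost as fast as $1/R$, which gives the lower bound.

iii) The second, with a nondegeneracy argument, gives the upper bound.

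We use two classical facts.

*Descartes' rule* [12]. Suppose a nonzero real measure on $[0,\infty)$ has $k$ sign changes and its Laplace transform converges on $(0,\infty)$. Then the transform has at most $k$ positive zeros, counted with multiplicity. Also, a nonzero real sum $\sum P_i(R)e^{-\beta_iR}$ with polynomial coefficients has fewer than $\sum(1+\deg P_i)$ real zeros.

*Blaschke factorization* [13]. The Laplace transform maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of the right half-plane. If $\varphi\ne0$ has transform $\Phi$, then the zeros of $\Phi$ in $(0,1]$ have a finite sum. If $B$ is the Blaschke product over some of them, then $\Phi/B\in H^2$ has the same norm as $\Phi$. In particular,
$$|\Phi(b)|\le|B(b)|\,\|\varphi\|_2/\sqrt{2b},\qquad b>0.\tag{5}$$

### 5.1 Consequences of the Kuhn–Tucker Condition

Order the points as $\beta_1<\dots<\beta_N\le1$, and put
$$w_j=\frac{p_j\beta_j}c,\qquad F(R)=\sum_jw_je^{-\beta_jR},\qquad Q=\delta-\ell .$$
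Then $1+\delta=Re^{\lambda R}F$ and $0\le Q\le\delta\ell$. Write $\langle\varphi,\psi\rangle_\lambda=\int e^{-\lambda R}\varphi\psi\,dR$, with norm $\|\cdot\|_\lambda$.

By (2), the transform $\Lambda(\beta)=\int e^{-\beta R}\ell\,dR$ equals $\Psi(1/\beta)/\beta$. It is nonnegative on $(0,1]$ and vanishes at each $\beta_j$, at least doubly if $\beta_j<1$. Let $D=-\sum_jw_j\Lambda'(\beta_j)$. Only a mass point at $\beta=1$ can contribute to this sum.

Integrating $\Psi$ against $\mu$ shows that $Es=1+\alpha$. Since $RF\ell'=e^{-\lambda R}\delta'$, two integrations by parts give
$$D=\int RF\ell'\,dR=\lambda\int RF\,dR=\frac{\lambda(1+\alpha)}c .\tag{6}$$
In particular $D>0$ and $\beta_N=1$.

If $\varphi$ has Laplace transform $\Phi$, then
$$\langle1+\delta,\varphi\rangle_\lambda=-\sum_jw_j\Phi'(\beta_j).\tag{7}$$
Taking $\varphi=\ell$ gives $\langle\delta,\ell\rangle_\lambda+\Lambda(\lambda)=D$. By (6), $D-1=\lambda\big(\Lambda(\lambda)+\langle Q,1\rangle_\lambda\big)$, which lies in $[0,\lambda D]$. Thus
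$$1\le D\le\frac1{1-\lambda},\qquad\langle\delta,\ell\rangle_\lambda\le2.\tag{8}$$
By (3), (6) and (8), $\log(1/\lambda)=\log\alpha+O(\log\log\alpha)$. For the rest of this section we may therefore take $L=\log(1/\lambda)$.

Next define
$$\ell_b(R)=\int_0^Re^{-b(R-R')}\ell(R')\,dR',\qquad\tilde\ell_b(R)=\int_R^\infty e^{-b(R'-R)}\ell(R')\,dR' .$$
Their transforms are $\Lambda(z)/(z+b)$ and $(\Lambda(b)-\Lambda(z))/(z-b)$. Equation (7) gives
$$\langle\delta,\ell_b\rangle_\lambda+\frac{\Lambda(\lambda)}{\lambda+b}=\frac D{1+b},\qquad\Lambda(b)M(b)=\frac D{1-b}+\frac{\Lambda(\lambda)}{b-\lambda}+\langle\delta,\tilde\ell_b\rangle_\lambda .$$
In the second identity, $b\in(\lambda,1)$ is not one of the $\beta_j$, and
$$M(b)=\frac1{b-\lambda}+\sum_j\frac{w_j}{(b-\beta_j)^2}.$$
Since $\ell=b\ell_b+\ell_b'=b\tilde\ell_b-\tilde\ell_b'$, we have
$$\langle\ell,\ell_b\rangle_\lambda=(b+\tfrac\lambda2)\|\ell_b\|_\lambda^2,\qquad\langle\ell,\tilde\ell_b\rangle_\lambda=(b-\tfrac\lambda2)\|\tilde\ell_b\|_\lambda^2+\tfrac12\Lambda(b)^2 .$$
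Consequently
$$b\|\ell_b\|_\lambda^2+\langle Q,\ell_b\rangle_\lambda\le D,\tag{9}$$
$$\Lambda(b)M(b)\ge1+\langle Q,\tilde\ell_b\rangle_\lambda.\tag{10}$$

Finally, *at most one $\beta_j$ is $\le\lambda$*. Indeed, $\ell$ has the sign of $F-e^{-\lambda R}/R$. This is the transform of the atoms $w_j$ minus Lebesgue measure on $[\lambda,\infty)$. With two atoms in $(0,\lambda]$, that measure would have at most $2N-3$ sign changes. Descartes' rule, applied twice, would leave $\Lambda$ at most $2N-3$ zeros, whereas it has at least $2N-1$.

### 5.2 Decay of the Log-Likelihood Ratio

Below, $\varepsilon>0$ is arbitrarily small and constants may depend on it. We write $\varphi_\pm=\max(\pm\varphi,0)$.

**Lemma 3.**

*(a) $F(R)\asymp1/(1+R)$ for $R\le2/\lambda$. Hence $\ell=\log R+O(1)$ on $(0,1]$ and $\ell=O(1)$ on $[1,2/\lambda]$.*

*(b) $|\ell^{(k)}(R)|\lesssim\min(R,1/\lambda)^{-k}$ for each fixed $k\ge1$. Hence $|\ell|\lesssim\lambda R$ for $R\ge1/\lambda$.*

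*(c) For $R_0\ge1$ let $X=\min(R_0,1/\lambda)$, $J=[R_0,R_0+X]$ and $v=\ell_{1/X}/X$. Let $[\varphi]$ be the root mean square of $\varphi$ on $J$. Then $|\ell-v|\lesssim1$ on $J$, and*
$$\sup_J|\ell|\lesssim[\varphi]^{1-\varepsilon}+[\varphi]\quad\text{for }\varphi=\ell\text{ and for }\varphi=v .$$

*(d) $|\ell|\lesssim R^{-2/5}$ on $[1,1/\lambda]$, and $|\ell|\lesssim\lambda^{1/5}$ on $[1/\lambda,L/(2\lambda)]$.*

*Proof:* (a) For $1\le R\le2/\lambda$, (8) shows that each of $[R/2,R]$ and $[R,2R]$ contains a point where $|\ell|\lesssim1$. Now use that $F$ is decreasing and that $F(0)\le eF(1)$.

(b) Up to sign, $(\log F)^{(k)}(R)$ is the $k$th cumulant of the law on the $\beta_j$ with weights proportional to $w_je^{-\beta_jR}$. It is bounded by a multiple of the $k$th moment. That moment is nonincreasing in $R$, and is $\lesssim R^{-k}F(R/2)/F(R)\lesssim R^{-k}$ for $R\le1/\lambda$.

(c) If $X=R_0$, both $\ell$ and $v$ are bounded on $J$ by (a). If $X=1/\lambda$, write
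$$\ell(R)-v(R)=e^{-\lambda R}\ell(R)+\lambda\int_0^Re^{-\lambda(R-R')}\big(\ell(R)-\ell(R')\big)dR' .$$
This is bounded because $|\ell(R)-\ell(R')|\lesssim1+\lambda(R-R')+(\log(1/R'))_+$. From $Xv'=\ell-v$ and (b), we get $X^k|v^{(k)}|\lesssim1$ for each $k\ge1$. Rescale $J$ to unit length and interpolate between $L^2$ and $C^k$ with $k$ large (the Gagliardo–Nirenberg inequality). This bounds $\varphi$ and $X\varphi'$ by $[\varphi]^{1-\varepsilon}+[\varphi]$, and $\ell=v+Xv'$.

(d) By (8), the mean of $\delta\ell$ on $J$ is $\lesssim e^{\lambda R_0}/X$. In the stated ranges, (b) then shows that $\ell$ is bounded on $J$, so $\ell^2\lesssim\delta\ell$ there. Apply (c). $\square$

A mass point below $\lambda$ makes $\delta$ grow exponentially, so the range $R>1/\lambda$ needs separate treatment. For $b\ge\lambda$ put
$$\rho=\int_{1/\lambda}^\infty e^{-\lambda R}Q\,dR,\qquad\mathcal T(b)=\int_{1/\lambda}^\infty e^{-\lambda R}Q(R)\int_0^\infty e^{-b|R-R'|}\ell_-(R')\,dR'\,dR .$$
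The range $R>1/\lambda$ contributes at least $-\mathcal T(b)$ to each of $\langle Q,\ell_b\rangle_\lambda$ and $\langle Q,\tilde\ell_b\rangle_\lambda$.

**Lemma 4.** *There is $\sigma>0$ such that $\mathcal T(b)\lesssim\lambda^\sigma\rho/b+\lambda^{1/2}$ for all $b\ge\lambda$.*

*Proof:* We first show that, for some $\sigma\in(0,1/5]$,
$$\ell_-\lesssim\lambda^\sigma\quad\text{on }[1/\lambda,3L/\lambda].\tag{11}$$
Fix $0<t_1<t_2\le1/2$. Suppose an entire function is $O(\lambda|R|)$ for $\operatorname{Re}R\ge1/\lambda$, and is bounded by a positive power of $\lambda$ on $[t_1,t_2]L/\lambda$. Then it is bounded by a smaller positive power on $[t_1,3]L/\lambda$. This is the two-constants theorem [14] in the variable $t=\lambda R/L$, on the rectangle $t_1/2<\operatorname{Re}t<4$, $|\operatorname{Im}t|<1$ slit along $[t_1,t_2]$.

Let $d=(\lambda-\beta_1)_+$. Every $\beta_j$ is at least $\lambda-d$ and $F(1/\lambda)\lesssim\lambda$. So $\delta e^{-dR}=O(\lambda|R|)$ for $\operatorname{Re}R\ge1/\lambda$. Lemma 3(d) and the preceding principle give $|\delta|e^{-dR}\lesssim\lambda^{\sigma_1}$ on $[1/\lambda,3L/\lambda]$, with $0<\sigma_1\le1/5$. If $d\le\sigma_1\lambda/6$, then (11) follows.

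Otherwise consider $\delta^\circ=\delta-w_1Re^{dR}$. It involves only points $\beta_j>\lambda$, so it is $O(\lambda|R|)$ for $\operatorname{Re}R\ge1/\lambda$. Evaluating $w_1R=(\delta-\delta^\circ)e^{-dR}$ at $R=L/(2\lambda)$ gives $w_1L/\lambda\lesssim\lambda^{\sigma_2}$, with $\sigma_2=\sigma_1/13$. Hence $|\delta^\circ|\lesssim\lambda^{\sigma_2/2}$ on $[1/\lambda,\sigma_2L/(2\lambda)]$. The principle bounds $\delta^\circ$ by a positive power of $\lambda$ up to $3L/\lambda$. Since $\delta\ge\delta^\circ$, (11) follows again.

By (11) and Lemma 3(a),(d), the range $R'\le3L/\lambda$ contributes $O(\lambda^\sigma/b)$ to the inner integral in $\mathcal T(b)$.

Now let $R'>3L/\lambda$ with $\ell(R')<0$. Convexity of $\ell-\log R$ gives $1+\delta(R)\lesssim\lambda R$ on $[1/\lambda,R']$. Monotonicity of $F$ gives $1+\delta(R)\le\lambda Re^{\lambda(R-R')}$ for $R\ge R'$. Since $Q\le1+\delta+\ell_-$,
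$$e^{-\lambda R}Q(R)\,e^{-b|R-R'|}\lesssim\lambda R\,e^{-\lambda\max(R,R')},\qquad R\ge1/\lambda .$$
As $\ell_-(R')\lesssim\lambda R'$, these $R'$ contribute $O(\lambda L^3)$ in total. $\square$

**Proposition 3.** *We have $b\|\ell_b\|_\lambda^2\lesssim1$ for $\lambda\le b\le1$. Also $\rho\lesssim\lambda^{1-\varepsilon}$, $\sup_{b\ge\lambda}\mathcal T(b)\to0$, and*
$$|\ell(R)|\lesssim\min(R,1/\lambda)^{\varepsilon-1}e^{\lambda R/2},\qquad R\ge1.\tag{12}$$

*Proof:* Let $Y(b)=b\|\ell_b\|_\lambda^2+\langle Q,(\ell_b)_+\rangle_\lambda$, which is finite. By (9),
$$Y(b)\le2+\int_0^{1/\lambda}Q|\ell_b|\,dR+\mathcal T(b).\tag{13}$$

Partition $[1/\lambda,\infty)$ into intervals $J$ of length $1/\lambda$, and let $v=\lambda\ell_\lambda$. If $v\ge1$ throughout $J$, then $Q\le Qv_+$ there. Otherwise $\ell$ is bounded above on $J$, and Lemma 3(c) gives $Q\lesssim\ell^2\lesssim\lambda^{-\varepsilon}[v]^2+\lambda^2$. Summing over $J$,
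$$\rho\lesssim\lambda^{1-\varepsilon}(1+Y(\lambda)).\tag{14}$$

Suppose that $|\ell|\lesssim R^{-\tau}$ on $[1,1/\lambda]$, where $1/3<\tau<1$ and $\tau\ne2/3$. On that interval $Q\lesssim R^{-2\tau}$ and $|\ell_b|\lesssim\min(R,1/b)R^{-\tau}$. So the integral in (13) is $O(b^{-\zeta})$, where $\zeta=(2-3\tau)_+<1$. Lemma 4 and (14) give
$$Y(b)\lesssim b^{-\zeta}+\lambda^{\sigma/2}\,\frac\lambda b\,(1+Y(\lambda)).$$
Taking $b=\lambda$ first, we find $Y(\lambda)\lesssim\lambda^{-\zeta}$, and then $Y(b)\lesssim b^{-\zeta}$ for $\lambda\le b\le1$.

In Lemma 3(c) we therefore have $[v]^2\lesssim X^{\zeta-2}e^{\lambda R_0}$. So $\tau$ may be replaced by any exponent below $\min(1,3\tau/2)$. Starting from Lemma 3(d), the exponents $0.4$, $0.55$, $0.8$ lead to $\zeta=0$. Thus $Y\lesssim1$, and the remaining claims follow from (14), Lemma 4 and Lemma 3(c). $\square$

*Proof of the lower bound in Theorem 3:* Fix $\theta<1$ and $\varepsilon<1-\theta$. We have $|\delta|\lesssim|\ell|$ for $R\le1/\lambda$, and $|\delta|\le Q+|\ell|$ beyond. Proposition 3 gives
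$$\int R^\theta|f-f_*|\,dR=c\int R^{\theta-1}e^{-\lambda R}|\delta|\,dR\lesssim c .$$
Apply Lemma 2 and let $\theta\uparrow1$. $\square$

### 5.3 Nondegeneracy

For the upper bound we must show that the right side of (10) stays away from zero.

**Proposition 4.** *There are $c_0>0$ and $b_0\in(0,1/2)$ such that $1+\langle Q,\tilde\ell_b\rangle_\lambda\ge c_0$ for all large $\alpha$ and all $b\in[2\lambda,b_0]$.*

*Proof:* Otherwise there are sequences $\alpha\to\infty$ and $b\to0$, with $b\ge2\lambda$, along which $\limsup(1+\langle Q,\tilde\ell_b\rangle_\lambda)\le0$. We pass to a limit, view the limit as a weighted least squares problem, and perturb the weight.

i) *The limit.* By Lemma 3(a), along a subsequence the measures with atoms $w_j$ at $\beta_j$ converge weakly to a finite measure $\nu$ on $[0,1]$ with $\nu(\{0\})=0$. The functions $\delta,\ell,Q$ converge locally uniformly on $(0,\infty)$. By (12), $\Lambda$ converges locally uniformly in the right half-plane.

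Before passing to the limit, note that for $R\le1/b$,
$$\tilde\ell_b(R)=e^{bR}\Big(\Lambda(b)-\int_0^Re^{-bR'}\ell\,dR'\Big)\ge-e^{bR}\int_0^Re^{-bR'}\ell\,dR' .$$
For $1/b\le R\le1/\lambda$, (12) gives $|\tilde\ell_b|\lesssim R^\varepsilon$. So on $(0,1/\lambda]$ the negative part of $Q\tilde\ell_b$ has a fixed integrable majorant, of order $R^{3\varepsilon-2}$ at infinity. The same is true of $Q\ell_b$. Beyond $1/\lambda$ we use $\mathcal T\to0$.

From here on the symbols denote the limits, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,\infty)$. Fatou's lemma, applied to our assumption and to (9) with fixed $b>0$, gives
$$1-\int Q\ell_0\,dR\le0,\qquad b\|\ell_b\|_2^2+\int Q\ell_b\,dR\le1 .$$
By dominated convergence,
$$b\|\ell_b\|_2^2\to0\quad\text{as }b\downarrow0.\tag{15}$$
Moreover $1+\delta=R\int e^{-\beta R}d\nu$. We have $\ell=\log R+O(1)$ near $0$ and $\ell=O(R^{\varepsilon-1})$ at infinity. Thus $\ell$ and $\delta$ are nonzero elements of $L^2$. The transform $\Lambda$ is nonnegative on $(0,1]$ and vanishes on the support of $\nu$ there.

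ii) *A least squares problem.* Let $B$ be the Blaschke product with a factor $\big(\frac{z-\beta}{z+\beta}\big)^2$ for each support point $\beta\in(0,1)$, and a factor $\frac{1-z}{1+z}$ if $1$ is a support point. Multiplying Laplace transforms by $B$ defines an isometry $\mathcal B$ of $L^2$, whose range contains $\ell$. The orthogonal complement $\mathcal V$ of the range is the closed span of the corresponding functions $e^{-\beta R}$, $Re^{-\beta R}$ and, if present, $e^{-R}$. Applying (5) to $\ell_b$ and using (15), we get
$$0\le\Lambda(b)/B(b)\le\sqrt{2b}\,\|\ell_b\|_2\to0\tag{16}$$
as $b\downarrow0$ outside the support of $\nu$.

Let $\varphi$ have transform $\Phi=B(z)z/(1+z)^k$, $k\ge2$. These functions span a dense subspace of the range of $\mathcal B$. Since $|\Phi(z)|\le|z|$, the derivative $\Phi'$ is bounded on $(0,2]$. Letting $t\downarrow0$ in
$$\int e^{-tR}\delta\varphi\,dR=-\int\Phi'(\beta+t)\,d\nu-\Phi(t)$$
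gives $\langle\delta,\varphi\rangle=-w\Phi'(1)=w\langle Re^{-R},\varphi\rangle$, where $w=\nu(\{1\})$. Therefore $\delta\in wRe^{-R}+\mathcal V$. Since $\langle\delta,\ell\rangle>0$, we must have $w>0$.

Put $\omega=\ell/\delta$, with value $1$ where $\delta=0$. This weight is continuous and bounded below by a positive constant. It is $O(|\log R|)$ near $0$ and $1+O(R^{\varepsilon-1})$ at infinity.

Elements $k\in\mathcal V$ satisfy $\sup|k|\lesssim\|k\|_2$. To see this, list the zeros of $B$ as $z_i$. The functions with transforms $\frac{\sqrt{2z_i}}{z+z_i}\prod_{l<i}\frac{z-z_l}{z+z_l}$ form an orthonormal basis of $\mathcal V$, so $|k(0)|^2\le2\|k\|_2^2\sum z_i$. Left translation preserves $\mathcal V$ and does not increase the norm, which gives the bound at every point. Hence $(\int\omega k^2)^{1/2}$ is an equivalent norm on $\mathcal V$.

Let $p$ be continuous with compact support in $(0,\infty)$, and put $\omega_t=\omega+tp$ for small real $t$. Let $\delta_t$ be the unique element of $wRe^{-R}+\mathcal V$ with $\omega_t\delta_t\perp\mathcal V$. Then $\delta_0=\delta$. Let $\Lambda_t$ be the transform of $\omega_t\delta_t$.

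We claim that $\Lambda_t\ge0$ on $(0,1)$. Replace $\mathcal V$ by the span of $e^{-R}$ and its first $r$ pairs of generators. The resulting function $\delta_{t,r}$ has at most $2r+1$ zeros. By Descartes' rule, the transform of $\omega_t\delta_{t,r}$ has no positive zeros besides the $r$ prescribed double zeros and a simple zero at $1$. Its derivative at $1$ is $-w^{-1}\int\omega_t\delta_{t,r}^2<0$. So it is nonnegative on $(0,1)$. The claim follows because $\delta_{t,r}\to\delta_t$ in $L^2(\omega_t\,dR)$.

iii) *Perturbation.* Let $\chi_b=\mathcal B(e^{-bR})$. The operator $\mathcal B$ is causal, so $\chi_0$ is also defined. We have $\|\chi_b\|_{L^2(0,X)}\le\sqrt X$ for all $b\ge0$ and $X>0$, and $\chi_b\to\chi_0$ locally in $L^2$. Now
$$\frac{\Lambda_t(b)}{B(b)}=\langle\omega_t\delta_t,\chi_b\rangle=-\frac{wB'(1)}{1+b}+\langle(\omega_t-1)\delta_t,\chi_b\rangle .$$
The decay of $\omega-1$ implies that $(\omega_t-1)\chi_b$ converges in $L^2(1,\infty)$, and $(\omega_t-1)\delta_t\in L^2(0,1)$. Letting $b\downarrow0$, we find
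$$\Xi(t):=-wB'(1)+\int(\omega_t-1)\delta_t\chi_0\,dR\ge0 .$$
By (16), $\Xi(0)=0$.

We have $\delta_t=\delta+tk_p+o(t)$, where $k_p\in\mathcal V$ satisfies $\int\omega k_pk=-\int p\delta k$ for all $k\in\mathcal V$. The functional $k\mapsto\int(\omega-1)k\chi_0$ is bounded on $\mathcal V$. So it equals $\int\omega kk_*$ for some $k_*\in\mathcal V$ that does not depend on $p$. Since $\Xi$ has a minimum at $0$,
$$0=\Xi'(0)=\int p\,\delta\,(\chi_0-k_*)\,dR .$$
This holds for every $p$, and the analytic function $\delta$ has isolated zeros. Hence $\chi_0=k_*\in L^2$. But $\chi_0$ has transform $B(z)/z$, whose modulus on the imaginary axis is $1/|z|$ almost everywhere. This is not square integrable, a contradiction. $\square$

### 5.4 The Upper Bound

We return to finite $\alpha$. For $b\in[2\lambda,b_0]$ put $t=\log(b-\lambda/2)$. This variable ranges over an interval $I$ of length $L+O(1)$. For the points $\beta_j\in(\lambda,1)$, of which there are at least $N-2$, put $t_j=\log(\beta_j-\lambda/2)$. Each $t_j$ is within $O(1)$ of $I$.

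Apply (5) to $e^{-\lambda R/2}\ell_b$ at the point $b-\lambda/2$. By Proposition 3,
$$\Lambda(b)\lesssim\prod_j\tanh^2\frac{t-t_j}2 .$$
Combining this with (10) and Proposition 4 gives, for almost every $t\in I$,
$$\sum_j\Theta(t-t_j)\le-t+\log\big(bM(b)\big)+O(1).\tag{17}$$

Lemma 3(a) implies $w_j\lesssim\max(\beta_j,\lambda)$. Hence $bM(b)\lesssim1+\sum_j(t-t_j)^{-2}$, and the integral of $(bM)^{1/4}$ over a unit subinterval of $I$ is $O(N)$. By Jensen's inequality, the integral of $\log(bM)$ over such an interval is at most $O(\log2N)$.

Integrating (17) over unit subintervals now shows that every unit interval contains $O(L+\log N)$ of the $t_j$. It follows that $N\lesssim L^2$, and then that every unit interval contains $O(L)$ of them. Since $\Theta$ decays exponentially, $\sum_j\int_{\mathbb R\setminus I}\Theta(t-t_j)\,dt\lesssim L$. Integrating (17) over all of $I$ therefore gives
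$$\pi^2N\le\tfrac12L^2+O(L\log L).$$
This completes the proof of Theorem 3. $\square$

## 6 Conclusion

Under a second moment constraint, the optimal amplitude for the noncoherent Rician channel is unique and takes finitely many values, whether a fourth moment constraint is active, inactive or absent. With only an average power constraint, the number of values grows at least as $\log^2\mathrm{SNR}$ for every Rician factor. For Rayleigh fading it is asymptotic to $\log^2\mathrm{SNR}/(2\pi^2)$.

We expect the same asymptotic formula for every fixed $K>0$, but have not proved it. In that case we have finiteness and a lower bound with half the expected constant, and no quantitative upper bound. Section 5 relies on the exponential form of the Rayleigh kernel, both in (7) and in the use of Descartes' rule. The growth of the support under a fourth moment or peak constraint is also not determined here.
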